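\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\CP}{\mathrm{CP}}
\renewcommand{\star}{\circledast}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Gaussian form of the heat kernel for symmetric L\'evy and L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that whenever a symmetric L\'evy process has a bounded transition density, this density equals $p_t(0)\exp(-\delta_t(x,y)^2)$ for a metric $\delta_t$. This proves a conjecture of Jacob, Knopova, Landwehr and Schilling. In this metric the Harnack inequalities of Li--Yau and of Wang hold with their Brownian constants. We then construct the Markov process for a L\'evy-type operator whose kernel is a H\"older continuous, bounded and uniformly positive multiple of a general symmetric L\'evy measure. Its transition density satisfies upper and lower bounds of the same Gaussian form. The only assumption on the L\'evy measure is that $p_t(0)$ is finite and doubling, and the bounds cannot hold without it.
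\end{abstract}

\section{Introduction}

We study the fundamental solution of the equation
\begin{equation}\label{eq}
\partial_t f(t,x)=L(x,D)f(t,x),\quad t>0,\quad x\in\rd,
\end{equation}
where
\begin{equation}\label{L}
L(x,D)f(x):=\int_\rd\Big(\frac{f(x+u)+f(x-u)}2-f(x)\Big)\kappa(x,u)\,\mu(du).
\end{equation}
Here $\mu$ is a symmetric L\'evy measure, and $\kappa$ is even in $u$ and lies between two positive constants. For $\kappa\equiv1$ we get the generator $L(D)$ of a L\'evy process $Z$, whose density we denote by $p_t$.

If $\mu$ is singular, $p_t$ need not be comparable to any radially decreasing function, and it is not clear what form a two-sided estimate should take. Knopova and Kulik \cite{KK15} bound the fundamental solution of \eqref{eq} from above by a \emph{compound kernel}, which is a bump function convolved with a finite measure. Their lower bound vanishes away from the diagonal, and both bounds need a scaling condition on $\mu$.

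Another form was suggested by Jacob, Knopova, Landwehr and Schilling \cite{JKLS12}. They write
\begin{equation}\label{gauss}
p_t(y-x)=p_t(0)\,e^{-\delta_t(x,y)^2}
\end{equation}
and conjecture that the function $\delta_t$ defined in this way is a metric. For Brownian motion $\delta_t(x,y)=|x-y|/\sqrt{4t}$. The conjecture thus says that the heat kernel of a jump process is Gaussian too, once distance is measured in the right way.

We prove the conjecture for every symmetric L\'evy process for which \eqref{gauss} makes sense. We also show that $\delta_t$ plays the role of the Riemannian distance in the classical Harnack inequalities, and that \eqref{gauss} turns into a two-sided estimate when the coefficient $\kappa$ is variable. We do not assume that $\mu$ has a density, is close to isotropic, or satisfies a scaling condition.

Section~\ref{settings} contains the method, the background and the statements. Section~\ref{metric} deals with L\'evy processes, and Sections~\ref{constr} and \ref{just} with variable coefficients. Examples are collected in Section~\ref{examples}. An elementary lemma is proved in the Appendix.

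\subsection{Notation}

We put
$$
\Delta_uf(x):=\tfrac12\big(f(x+u)+f(x-u)\big)-f(x).
$$
The letters $c,C$ stand for positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. The convolution on $\rd$ is denoted by $*$, and for kernels
$$
(f\star g)_t(x,y):=\int_0^t\int_\rd f_{t-s}(x,z)g_s(z,y)\,dz\,ds.
$$
A kernel acts on functions by $\Phi_tf(x)=\int\Phi_t(x,y)f(y)\,dy$. The unit mass at the origin is $\varepsilon_0$. For a finite measure $\nu$ with total mass $|\nu|$, the compound Poisson law is $\CP(\nu):=e^{-|\nu|}\sum_{j\ge0}\nu^{*j}/j!$. The restriction of $\mu$ to $\{|u|>R\}$ is $\mu_R$. The space $C_b^2$ consists of the functions with bounded continuous derivatives up to order two.

\section{Settings and the main results}\label{settings}

\subsection{Outline of the method}

By an \emph{exponent} we mean a function
\begin{equation}\label{q}
q(\xi)=\xi\cdot\Sigma\xi+\int_\rd(1-\cos\xi\cdot u)\,\mu(du),
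\end{equation}
where $\Sigma$ is a non-negative definite matrix and $\mu$ is a symmetric L\'evy measure. Let $Z$ be the L\'evy process with $\Ee e^{i\xi\cdot Z_t}=e^{-tq(\xi)}$, and let $P_t$ be its semigroup. If $e^{-tq}$ is integrable, we put
\begin{equation}\label{pt}
p_t(x)=\frac1{(2\pi)^{d}}\int_\rd e^{-tq(\xi)}\cos(\xi\cdot x)\,d\xi,\quad
\phi_t(x)=\frac{p_t(x)}{p_t(0)},\quad \delta_t(x)=\sqrt{-\ln\phi_t(x)},
\end{equation}
and $\delta_t(x,y)=\delta_t(y-x)$. Our starting point is the correlation inequality
\begin{equation}\label{four0}
\phi_t(x+y)\,\phi_t(x-y)\ge\phi_t(x)^2\phi_t(y)^2,
\end{equation}
which we use in two ways.

First, \eqref{four0} is one half of the parallelogram law for $\delta_t^2$. We show that this half already implies the triangle inequality for $\delta_t$.

Second, \eqref{four0} gives $\Delta_up_t\ge-(1-\phi_t(u))\,p_t$. This estimate of second differences by the kernel itself replaces the bounds on derivatives which the parametrix method usually needs. It lets us dominate the whole parametrix series by the single function $p_{Kt}$. It also holds for the powers $\phi_t^n$, and these are the barriers which carry the lower bound from the diagonal to the whole space.

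\subsection{Overview of the problem}

In \cite{JKLS12} the metric property is verified for a class of processes for which $\delta_t^2$ is negative definite, so that Schoenberg's theorem applies; see also \cite{BJ16}. This approach excludes even the $\alpha$-stable processes with $1<\alpha<2$ (Example~\ref{ex-stable}). To our knowledge the general case has remained open.

Inequality \eqref{four0} is known in other settings. Regev and Stephens-Davidowitz \cite{RS17} proved it for periodic Gaussian functions. Price \cite{Pr17} obtained it for heat kernels on finite abelian Cayley graphs and deduced that $\phi_t$ increases in $t$. Our proof is the duplication of variables of Ginibre \cite{Gi70}. We claim no novelty for \eqref{four0} or for the monotonicity; our contribution is the three theorems below.

The classical Harnack inequalities which we extend are those of Li and Yau \cite{LY86} and of Wang \cite{Wa97}. Weber and Zacher \cite{WZ23} reduced non-local Li--Yau inequalities to a bound for the heat kernel. They proved such a bound for the fractional Laplacian, with a constant given by a supremum over the space variable.

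For variable coefficients, two-sided bounds are known when $\mu$ has an essentially radial density with scaling properties \cite{CZ16,KSV18,GS19}, and for diagonal systems driven by cylindrical stable noise \cite{KR18}. The paper \cite{KKK22} treats symmetric Dirichlet forms with a cylindrical kernel. For more general singular measures, off-diagonal upper bounds are given in \cite{KK15,KK17,BSK20}. Estimates of a different kind, in Sobolev norms, appear in the recent papers \cite{DR25,DJK26}. Some restriction such as the fixed reference measure in \eqref{L} is needed: when the directions of the jumps vary with $x$, the density may be unbounded \cite{KKS21}.

\subsection{Main results}

\begin{itemize}
\item[\textbf{B1.}] $e^{-tq}\in L_1(\rd)$ for every $t>0$. Equivalently, every $Z_t$ has a bounded density.
\end{itemize}

\begin{theorem}\label{t1}
Assume \textbf{B1}. For every $t>0$ the density $p_t$ is strictly positive, and $\delta_t(x,y)$ is a translation invariant metric which generates the Euclidean topology. Moreover,
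\begin{equation}\label{action}
\delta_{t+s}(x,z)^2\le\delta_t(x,y)^2+\delta_s(y,z)^2,\quad t,s>0,\quad x,y,z\in\rd.
\end{equation}
\end{theorem}

For the metric property at a given time $t$, the proof uses the integrability of $e^{-tq}$ only at that time.

\begin{theorem}\label{t2}
Assume \textbf{B1}, and let $v(t,x)=\int p_t(x-z)\,m(dz)$ for a measure $m\ne0$.
\begin{itemize}
\item[I.] For all $t>0$ and $x,u\in\rd$,
$$
v(t,x+u)\,v(t,x-u)\ge e^{-2\delta_t(u)^2}v(t,x)^2 .
$$
In particular, if $\Sigma=0$, $v(t,\cdot)$ is finite and $\int\delta_t^2\,d\mu<\infty$, then
\begin{equation}\label{LY}
-L(D)\ln v(t,x)\le\int_\rd\delta_t(u)^2\,\mu(du),
\end{equation}
with equality for $v=p_t$ and $x=0$.
\item[II.] For all $t,s>0$ and $x,y\in\rd$,
\begin{equation}\label{Har}
v(t,x)\le v(t+s,y)\,\frac{p_t(0)}{p_{t+s}(0)}\,e^{\delta_s(x,y)^2}.
\end{equation}
\item[III.] For every bounded Borel function $f$,
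$$
\big(P_tf(x)\big)^2\le e^{2\delta_t(x,y)^2}P_t(f^2)(y),\qquad
P_tf(x)\le\ln P_t(e^f)(y)+\delta_t(x,y)^2,
$$
and $|P_tf(x)-P_tf(y)|\le\sqrt2\,\delta_t(x,y)\|f\|_\infty$.
\end{itemize}
\end{theorem}

For Brownian motion, \eqref{Har} is exactly the sharp Harnack inequality of Li and Yau. For any process, the function $\delta_s$ in \eqref{Har} cannot be replaced by a smaller one: take for $m$ the unit mass at $x$ and let $t\to0$.

We turn to the operator \eqref{L}. From now on $\Sigma=0$ whenever $\kappa$ is present.

\begin{itemize}
\item[\textbf{B2.}] There is $N$ such that $p_t(0)\le Np_{2t}(0)$ for $t\in(0,1]$.
\item[\textbf{B3.}] The function $\kappa$ is Borel, even in $u$, satisfies $1\le\kappa\le\Lambda$, and for some $\beta\in(0,1]$
$$
|\kappa(x,u)-\kappa(y,u)|\le C\big(|x-y|+|u|\big)^\beta,\quad x,y,u\in\rd.
$$
\end{itemize}

Condition \textbf{B3} holds if $\kappa$ is H\"older continuous in $x$, uniformly in $u$. It also holds for the lower order perturbations of \cite{KK15}, which are only measurable in $x$.

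\begin{theorem}\label{t3}
Assume \textbf{B1} -- \textbf{B3}.
\begin{itemize}
\item[I.] The martingale problem for $(L(x,D),C_b^2)$ has a unique solution for every starting point. These solutions form a Feller and strong Feller process with a transition density $\pp_t(x,y)$.
\item[II.] There are constants $c,C,K$ such that for all $t\in(0,1]$, all $x$ and almost all $y$,
\begin{equation}\label{two}
c\,p_{t/3}(y-x)\le\pp_t(x,y)\le C\,p_{Kt}(y-x).
\end{equation}
Equivalently, with other constants $c,C$,
\begin{equation}\label{aronson}
c\,p_t(0)\,e^{-\delta_{t/3}(x,y)^2}\le\pp_t(x,y)\le C\,p_t(0)\,e^{-\delta_{Kt}(x,y)^2}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[a)] Condition \textbf{B2} is necessary. For $\kappa\equiv2$ we have $\pp_t(x,y)=p_{2t}(y-x)$, and the lower bound gives $p_{2t}(0)\ge c\,p_t(0)$.
\item[b)] Under \textbf{B2} the prefactor in \eqref{aronson} is an inverse volume, as for diffusions. Let $V_t$ be the Lebesgue measure of the ball $\{\delta_t^2\le\ln 2N\}$. Clearly $p_t(0)V_t\le2N$. On the other hand,
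$$
\frac1N\le\frac{p_{2t}(0)}{p_t(0)}=\int\phi_t\,p_t\,dx\le p_t(0)V_t+\frac1{2N}.
$$
\item[c)] The evenness of $\kappa$ in $u$ is essential for our method, and we make no claim without it.
\end{itemize}
\end{remark}

\section{The metric $\delta_t$. Proofs of Theorems~\ref{t1} and \ref{t2}}\label{metric}

In the next two lemmas $q$ is an exponent with $e^{-q}\in L_1(\rd)$, and we write $p=p_1$, $\phi=\phi_1$.

\begin{lemma}\label{l-four}
The function $\phi$ is strictly positive, and $\phi(x+y)\phi(x-y)\ge\phi(x)^2\phi(y)^2$ for all $x,y$.
\end{lemma}

\begin{proof}
By the formula $\cos(a+b)+\cos(a-b)=2\cos a\cos b$,
$$
q(\sigma+\tau)+q(\sigma-\tau)=2q(\sigma)+2q(\tau)-2\int(1-\cos\sigma\cdot u)(1-\cos\tau\cdot u)\,\mu(du).
$$
The last integral is a positive semidefinite kernel in $(\sigma,\tau)$. By Schur's product theorem, so is
$$
H(\sigma,\tau):=e^{-q(\sigma+\tau)-q(\sigma-\tau)}.
$$
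This kernel is continuous, integrable, and even in each variable. Hence
$$
\langle f,g\rangle:=2^d(2\pi)^{-2d}\iint H(\sigma,\tau)f(\sigma)g(\tau)\,d\sigma\,d\tau
$$
is a positive semidefinite symmetric form on real bounded continuous functions.

Put $e_z(\sigma)=\cos\sigma\cdot z$. The substitution $\xi=\sigma+\tau$, $\xi'=\sigma-\tau$ gives
$$
p(x)p(y)=(2\pi)^{-2d}\iint e^{-q(\xi)-q(\xi')}e^{i(\xi\cdot x+\xi'\cdot y)}\,d\xi\,d\xi'=\langle e_{x+y},e_{x-y}\rangle.
$$
In particular $\langle e_z,e_z\rangle=p(z)p(0)$. The Cauchy--Schwarz inequality now reads
$$
p(x)^2p(y)^2\le p(x+y)p(x-y)p(0)^2 .
$$
For $x=y$ we get $\phi(2x)\ge\phi(x)^4$. Since $\phi>0$ near the origin, $\phi>0$ everywhere.
\end{proof}

We shall mostly use the lemma in the form
\begin{equation}\label{mid}
\tfrac12\big(p(x+u)+p(x-u)\big)\ge\sqrt{p(x+u)p(x-u)}\ge\phi(u)\,p(x).
\end{equation}
Integration in $u$ against a symmetric finite measure $\nu$ gives
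\begin{equation}\label{sym}
(p*\nu)(x)\ge p(x)\int\phi\,d\nu=\phi(x)\,(p*\nu)(0).
\end{equation}

\begin{lemma}\label{l-mon}
Let $q'$ be another exponent, and let $\phi''$ be the function $\phi$ built from $q+q'$.
\begin{itemize}
\item[a)] $\phi''\ge\phi$.
\item[b)] If $e^{-q'}\in L_1(\rd)$ and $\phi'$ is built from $q'$, then $\phi''(x+y)\ge\phi(x)\phi'(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a), apply \eqref{sym} to the law $\nu$ with characteristic function $e^{-q'}$. For b), note that $\phi''$ is a multiple of $\phi*\phi'$. We symmetrize in $u$, and then use the inequality of the means and Lemma~\ref{l-four}:
\begin{align*}
(\phi*\phi')(x+y)&=\frac12\int\big(\phi(x+u)\phi'(y-u)+\phi(x-u)\phi'(y+u)\big)\,du\\
&\ge\int\sqrt{\phi(x+u)\phi(x-u)\,\phi'(y+u)\phi'(y-u)}\,du\\
&\ge\phi(x)\phi'(y)\,(\phi*\phi')(0).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
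By Lemma~\ref{l-four}, applied to $tq$, the function $F=\delta_t^2$ is finite and
$$
F(x+y)+F(x-y)\le2F(x)+2F(y).
$$
It is even and non-negative, and $F(0)=0$. Lemma~\ref{l-app} in the Appendix shows that $\delta_t=\sqrt F$ is subadditive.

Since $e^{-tq}>0$, formula \eqref{pt} gives $\phi_t(x)<1$ for $x\ne0$. The function $\phi_t$ is continuous and vanishes at infinity. Hence $\delta_t(x_n)\to0$ if and only if $x_n\to0$. Finally, \eqref{action} is Lemma~\ref{l-mon}.b) for the exponents $tq$ and $sq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
I. The Cauchy--Schwarz inequality and \eqref{mid} give
$$
\sqrt{v(t,x+u)v(t,x-u)}\ge\int\sqrt{p_t(x-z+u)p_t(x-z-u)}\,m(dz)\ge\phi_t(u)\,v(t,x).
$$
Thus $-\Delta_u\ln v\le\delta_t(u)^2$, with equality for $v=p_t$, $x=0$. Integration in $u$ gives \eqref{LY}.

II. By \eqref{action} we have $\phi_t(x-z)\le e^{\delta_s(x,y)^2}\phi_{t+s}(y-z)$. It remains to integrate against $m(dz)$.

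III. Let $h=x-y$. By \eqref{mid}, $p_t(z)^2\le e^{2\delta_t(h)^2}p_t(z+h)p_t(z-h)$, and therefore
$$
\int\frac{p_t(z)^2}{p_t(z+h)}\,dz\le e^{2\delta_t(h)^2}.
$$
The first inequality follows by Cauchy--Schwarz.

The relative entropy $\int p_t\ln\big(p_t/p_t(\cdot+h)\big)\,dz$ does not change when $h$ is replaced by $-h$. Hence it equals $-\int p_t\,\Delta_h\ln p_t\,dz$, which is at most $\delta_t(h)^2$. The other two inequalities follow from the variational formula for the entropy and from Pinsker's inequality.
\end{proof}

\section{Construction of the parametrix series}\label{constr}

In Sections~\ref{constr} and \ref{just} we assume \textbf{B1} -- \textbf{B3}. Since $p_t(0)$ is positive and decreasing in $t$, condition \textbf{B2} implies that $p_{at}(0)\asymp p_t(0)$ on $(0,1]$ for each fixed $a>0$.

\subsection{Estimates for L\'evy kernels}

Put
\begin{equation}\label{k}
k(t):=\int(1-\phi_t)\,d\mu=\frac{\int q\,e^{-tq}\,d\xi}{\int e^{-tq}\,d\xi}=-\frac d{dt}\ln p_t(0).
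\end{equation}
The function $\ln p_t(0)$ is convex. Therefore $k$ decreases, and
\begin{equation}\label{k2}
k(t)\le\frac2t\ln\frac{p_{t/2}(0)}{p_t(0)}.
\end{equation}

The next lemma uses only \textbf{B1} and its own hypothesis. We state it in this form because it will also be applied to a truncation of $\mu$.

\begin{lemma}\label{l-gen}
Let $t>0$ and $M\ge1$, and suppose that $p_{t/4}(0)\le N'p_{(M+1)t}(0)$. Let $\tilde\mu$ be a symmetric measure with $t\mu\le\tilde\mu\le Mt\mu$, and let $\tilde p$ be the density with Fourier transform $\exp(-\int(1-\cos\xi\cdot u)\,\tilde\mu(du))$.
\begin{itemize}
\item[a)] $p_t/N'\le\tilde p\le N'p_{Mt}$.
\item[b)] The function $g_u:=\Delta_u\tilde p+(1-\phi_t(u))\,\tilde p$ is non-negative, and
$$
\int g_u\,\mu(du)+\int|\Delta_u\tilde p|\,\mu(du)\le Ct^{-1}p_{(M+1)t},
$$
where $C$ depends only on $N'$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Lemma~\ref{l-mon}.a) we have $\phi_t\le\tilde p/\tilde p(0)\le\phi_{Mt}$. Also $p_{Mt}(0)\le\tilde p(0)\le p_t(0)$. The claim follows.

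b) The density $\tilde p$ is a mixture of translates of $p_t$, so $g_u\ge0$ by \eqref{mid}. Put
$$
G:=L(D)\tilde p+k(t/2)\,\tilde p .
$$
Here $L(D)\tilde p$ is an absolutely convergent integral, because $qe^{-tq}\in L_1$. We have $\int g_u\,\mu(du)=L(D)\tilde p+k(t)\tilde p\le G$.

Write $\tilde p=p_{t/2}*\hat p$, where $\hat p$ corresponds to the measure $\tilde\mu-\frac t2\mu\ge\frac t2\mu$. As above, $\hat G:=L(D)\hat p+k(t/2)\hat p$ is non-negative, and $G=p_{t/2}*\hat G$. For $0\le r\le t$, Lemma~\ref{l-mon}.a) gives $p_{t/2}\le N'p_{t/2+r}$. Hence $G\le N'P_rG$, and
$$
tG\le N'\int_0^tP_rG\,dr=N'\Big(P_t\tilde p-\tilde p+k(t/2)\int_0^tP_r\tilde p\,dr\Big).
$$
The proof of a) shows that $P_r\tilde p\le N'p_{(M+1)t}$ for $0\le r\le t$. By \eqref{k2}, $tk(t/2)\le4\ln N'$. Thus $tG\le Cp_{(M+1)t}$. Finally, $|\Delta_u\tilde p|\le g_u+(1-\phi_t(u))\tilde p$.
\end{proof}

In the rest of this section $t\in(0,1]$ and
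$$
R:=t^{1/3},\qquad \tau:=(\Lambda+1)t,\qquad \eta:=\beta/3 .
$$
Since $\mu$ is a L\'evy measure, $|\mu_R|\le CR^{-2}=Ct^{-2/3}$.

\begin{lemma}\label{l-weight}
For all $z\in\rd$,
$$
(1\wedge|z|^\beta)\,p_\tau(z)\le Ct^\eta p_{2\tau}(z)+\tau\,(\mu_R*p_\tau)(z).
$$
\end{lemma}

\begin{proof}
Let $\bar p_r$, $\bar\phi_r$ be built from the measure $\bar\mu:=\mu-\mu_R$, with $R$ fixed. Then $p_r=\bar p_r*\CP(r\mu_R)$. Hence for $r\le2\tau$
\begin{equation}\label{bar}
\bar p_r\le e^{r|\mu_R|}p_r\le Cp_r,\qquad \bar p_r(0)\ge p_r(0).
\end{equation}
Since $\CP(\nu)\le\varepsilon_0+\nu*\CP(\nu)$, we also have $p_\tau\le\bar p_\tau+\tau\mu_R*p_\tau$. Further, $|z|^\beta\le R^\beta(1+|z|/R)$ and $R^\beta=t^\eta$, while $\bar p_\tau\le Cp_\tau\le Cp_{2\tau}$. So it is enough to prove that
\begin{equation}\label{goal}
|z|\,\bar p_\tau(z)\le CR\,p_{2\tau}(z).
\end{equation}

Comparing Fourier transforms, we find
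\begin{equation}\label{ident}
z\,\bar p_\tau(z)=\frac\tau2\int u\,\big(\bar p_\tau(z-u)-\bar p_\tau(z+u)\big)\,\bar\mu(du).
\end{equation}
By \eqref{bar} and \textbf{B2}, Lemma~\ref{l-gen} applies to $\bar\mu$ at time $\tau$, with $M=1$ and with $N'$ independent of $t$. Let $g_u$ be the corresponding function, evaluated at $z$. Put $b=\bar p_\tau(z)$ and $b_\pm=\bar p_\tau(z\pm u)$. Then $\frac12(b_++b_-)=g_u+\bar\phi_\tau(u)b$, and $b_+b_-\ge\bar\phi_\tau(u)^2b^2$ by \eqref{mid}. Therefore
$$
\tfrac14(b_+-b_-)^2=\tfrac14(b_++b_-)^2-b_+b_-\le g_u^2+2g_ub .
$$
For $|u|\le R$ this gives
$$
\tfrac12|u|\,|b_+-b_-|\le|u|\big(g_u+\sqrt{2g_ub}\big)\le2Rg_u+\frac{|u|^2}{2R}\,b .
$$
We insert this in \eqref{ident}. By Lemma~\ref{l-gen}.b) and the bound $\int|u|^2\bar\mu(du)\le C$,
$$
|z|\,\bar p_\tau(z)\le CR\,\bar p_{2\tau}(z)+CtR^{-1}\bar p_\tau(z).
$$
Since $tR^{-1}\le R$, estimate \eqref{goal} follows from \eqref{bar}.
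\end{proof}

\subsection{Estimation of $\Phi_t(x,y)$}

For an even Borel function $a:\rd\to[1,\Lambda]$, let $q^a$, $L^a$, $P_t^a$ and $p_t^a$ be the exponent, generator, semigroup and density of the L\'evy process with L\'evy measure $a(u)\mu(du)$. Write $\kappa_y=\kappa(y,\cdot)$ and put
$$
p^0_t(x,y):=p_t^{\kappa_y}(x-y),\qquad
\Phi_t(x,y):=\int\big(\kappa(x,u)-\kappa(y,u)\big)\,\Delta_up_t^{\kappa_y}(x-y)\,\mu(du).
$$
Thus $\Phi_t=(L(x,D)-\partial_t)p_t^0$. Let $K_0:=2(\Lambda+1)$. By Lemma~\ref{l-gen}.a),
\begin{equation}\label{p0}
c\,p_t\le p_t^a\le Cp_{K_0t}.
\end{equation}

\begin{lemma}\label{l-Phi}
There is a constant $C_0$ such that, with $m_t:=C_0\big(t^{\eta-1}\varepsilon_0+\mu_{t^{1/3}}\big)$,
$$
\int|\kappa(x,u)-\kappa(y,u)|\,|\Delta_up_t^a(x-y)|\,\mu(du)\le(m_t*p_{K_0t})(x-y)
$$
for all $a$, $x$, $y$ and $t\in(0,1]$. In particular $|\Phi_t(x,y)|\le(m_t*p_{K_0t})(x-y)$. Moreover, $|m_t|\le Ct^{\eta-1}$.
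\end{lemma}

\begin{proof}
Let $z=x-y$. By \textbf{B3},
$$
|\kappa(x,u)-\kappa(y,u)|\le C\big(1\wedge|z|^\beta+R^\beta+\mathbf 1_{\{|u|>R\}}\big).
$$
By Lemma~\ref{l-gen}.b), the first two terms contribute at most $Ct^{-1}(1\wedge|z|^\beta+t^\eta)\,p_\tau(z)$, and we estimate this by Lemma~\ref{l-weight}. The third term contributes at most $C(\mu_R*p_t^a+|\mu_R|\,p_t^a)(z)$. It remains to note that $|\mu_R|\le Ct^{-2/3}\le Ct^{\eta-1}$, and that $p_t^a$ and $p_\tau$ are bounded by $Cp_{K_0t}$.
\end{proof}

\subsection{Summation of the series}

Put
\begin{equation}\label{series}
\pp_t(x,y):=p_t^0(x,y)+\sum_{n\ge1}\big(p^0\star\Phi^{\star n}\big)_t(x,y).
\end{equation}

\begin{lemma}\label{l-sum}
There are $t_0\in(0,1)$ and $K$ such that for $t\le t_0$ the series \eqref{series} converges absolutely, and
\begin{equation}\label{up}
|\pp_t(x,y)|\le Cp_{Kt}(x-y),\qquad|\pp_t(x,y)-p_t^0(x,y)|\le Ct^\eta p_t(0).
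\end{equation}
\end{lemma}

\begin{proof}
By \eqref{p0}, Lemma~\ref{l-Phi} and the semigroup property of $p_t$, the $n$-th term is bounded by $C(p_{K_0t}*M_n)(x-y)$, where
$$
M_n:=\int_{s_1+\dots+s_n\le t}m_{s_1}*\dots*m_{s_n}\,ds_1\dots ds_n .
$$
On the domain of integration $1\le e^n\prod_ie^{-ns_i/t}$. Hence
$$
M_n\le e^n\hat m^{*n},\qquad\hat m:=\int_0^te^{-ns/t}m_s\,ds .
$$
The mass of $\hat m$ is at most $C_1t^\eta$. Choose $t_0$ so that $C_1t_0^\eta\le e^{-3}$. Then the $n$-th term is at most $Cp_t(0)(eC_1t^\eta)^n$, which gives the second bound in \eqref{up}.

Let $\nu$ be the restriction of $e^3\hat m$ to $\rd\setminus\{0\}$. This measure is symmetric, $|\nu|\le1$, and $n\nu\le e^3C_0t\mu$. We have
$$
\hat m\le e^{-3}(\varepsilon_0+\nu)\le e^{-2}\CP(\nu),\qquad\text{so}\qquad M_n\le e^{-n}\CP(n\nu).
$$
The density $p_{K_0t}*\CP(n\nu)$ is infinitely divisible. Its L\'evy measure lies between $t\mu$ and $Kt\mu$, where $K:=K_0+e^3C_0$. By Lemma~\ref{l-gen}.a) it is at most $Cp_{Kt}$, with $C$ independent of $n$. Summation in $n$ gives the first bound.
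\end{proof}

\section{Justification procedure and the lower bound. Proof of Theorem~\ref{t3}}\label{just}

A solution of the martingale problem is a c\`adl\`ag process $X$ such that $f(X_t)-\int_0^tL(x,D)f(X_r)\,dr$ is a martingale for every $f\in C_b^2$. Our kernels need not be twice differentiable, so we first enlarge the class of test functions.

Call $h$ \emph{admissible} if $h(x)=\int e^{i\xi\cdot x}\hat h(d\xi)$ for a complex measure $\hat h$ with $\int(1+q)\,d|\hat h|<\infty$. For any solution $X$, any $a$ and any admissible $h$, the function $r\mapsto\Ee P^a_{t-r}h(X_r)$ is absolutely continuous on $[0,t]$, and
\begin{equation}\label{duh}
\frac d{dr}\,\Ee P^a_{t-r}h(X_r)=\Ee\big[(L(x,D)-L^a)P^a_{t-r}h\big](X_r)\quad\text{for a.e. }r.
\end{equation}
Indeed, for $h(x)=e^{i\xi\cdot x}$ we have $P^a_{t-r}h=e^{-(t-r)q^a(\xi)}h$, and \eqref{duh} follows from the martingale property. The right-hand side is then bounded by $\Lambda q(\xi)$, so we may integrate against $\hat h$.

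\subsection{Uniqueness and the upper bound}

We follow the idea of Bass and Perkins \cite{BP09} and use the parametrix as a test function. Let $X$ be a solution with an arbitrary initial law. Let $f$ be continuous with compact support, $t\le t_0$ and $0<\epsilon<1-t_0$. Apply \eqref{duh} with $a=\kappa_y$ and $h=p_\epsilon^{\kappa_y}(\cdot-y)$, and integrate against $f(y)\,dy\,dr$:
\begin{equation}\label{duh2}
\Ee\,p^0_\epsilon f(X_t)=\Ee\,p^0_{t+\epsilon}f(X_0)+\int_0^t\Ee\,\Phi_{t+\epsilon-r}f(X_r)\,dr .
\end{equation}

We claim that $p^0_\epsilon f\to f$ boundedly and pointwise as $\epsilon\to0$. For $a=\kappa_x+\theta(\kappa_y-\kappa_x)$, $0\le\theta\le1$, the Fourier representation gives
$$
\partial_\theta p^a_\epsilon=\epsilon\int(\kappa_y-\kappa_x)\,\Delta_up_\epsilon^a\,\mu(du).
$$
By Lemma~\ref{l-Phi}, $\int|p_\epsilon^{\kappa_y}-p_\epsilon^{\kappa_x}|(x-y)\,dy\le\epsilon|m_\epsilon|\le C\epsilon^\eta$. Since $P_\epsilon^{\kappa_x}f(x)\to f(x)$, the claim follows.

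The functions $p_s^0f(x)$ and $\Phi_sf(x)$ are continuous in $s>0$, and $\|\Phi_sf\|_\infty\le Cs^{\eta-1}\|f\|_\infty$. Letting $\epsilon\to0$ in \eqref{duh2}, we get
$$
\Ee f(X_t)=\Ee\,p_t^0f(X_0)+\int_0^t\Ee\,\Phi_{t-r}f(X_r)\,dr .
$$
Both sides are integrals of $f$ against finite signed measures, so the identity extends to all bounded Borel $f$. We iterate it. After $n$ steps the remainder is at most $C^n\|f\|_\infty/\Gamma(n\eta+1)$, which tends to zero. Thus
\begin{equation}\label{law}
\Ee f(X_t)=\Ee\,\pp_tf(X_0),\quad t\le t_0 .
\end{equation}

A solution shifted in time is again a solution. Hence the initial law determines all one-dimensional distributions. By \cite[Ch.~4, Theorem 4.2]{EK86}, this implies that solutions are unique in law and have the Markov property. For $t>t_0$ the transition density is obtained from the Chapman--Kolmogorov equation. By \eqref{up} it is bounded by $C^{1+t}p_{Kt}(y-x)$, which is the upper bound in \eqref{two}.

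\subsection{Existence and the Feller properties}

Mollify $\kappa$ in $x$. The resulting functions $\kappa_n$ satisfy \textbf{B3} with the same constants; let $L_n$ be the corresponding operators. For each Borel set $B$ the integral $\int_B(1\wedge|u|^2)\kappa_n(x,u)\,\mu(du)$ is bounded and continuous in $x$. Under this condition the martingale problem has a solution $X^n$ for every starting point \cite[Theorem 2.2]{St75}.

Since all jump kernels are symmetric and dominated by $\Lambda\mu$, the laws of $X^n$ are tight. Let $X$ be a weak limit point. The upper bound proved above holds for $X^n$ uniformly in $n$, and hence for $X$ at almost every time.

For $f\in C_b^2$ the functions $L_nf$ are continuous and uniformly bounded, and they converge to $L(x,D)f$ almost everywhere. In the martingale identity for $X^n$ on $[0,T]$, replace $L_nf$ by $L_jf$ with $j$ fixed. The error is at most
$$
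C\int_0^T\!\!\int|L_nf-L_jf|(y)\,p_{Kr}(y-x)\,dy\,dr .
$$
Letting first $n\to\infty$ and then $j\to\infty$, we see that $X$ is a solution for $L(x,D)$.

For bounded Borel $f$ the function $p_r^0f$ is continuous. Indeed, $p_r^0(x,y)$ is continuous in $x$ and is dominated by $Cp_{K_0r}(x-y)$, which is continuous in $x$ with values in $L_1(dy)$. By \eqref{series},
$$
\pp_tf=p^0_tf+\int_0^tp^0_{t-s}\Psi_sf\,ds,\qquad\Psi:=\sum_{n\ge1}\Phi^{\star n},
$$
and $\|\Psi_sf\|_\infty\le Cs^{\eta-1}\|f\|_\infty$. Hence $\pp_tf$ is continuous, which is the strong Feller property. By the upper bound, $\pp_tf$ vanishes at infinity if $f$ does. Finally, $\|\pp_tf-f\|_\infty\le t\|L(x,D)f\|_\infty$ for $f\in C_b^2$. This proves statement I.

\subsection{The lower bound}

\begin{lemma}\label{l-bar}
Let $\gamma:=1+2\Lambda\ln N$, and let $X$ be the solution started at $x$. For all $t\in(0,1]$, $y\in\rd$ and integers $n\ge1$,
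\begin{equation}\label{barrier}
\Ee\,\phi_t(X_t-y)^n\ge e^{-\gamma n}\phi_t(x-y).
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\phi_t(\cdot-y)^n$. The function $\phi_t^n$ is the characteristic function of a probability law $\pi$, and by \eqref{k}
$$
\int q\,d\pi=\int(1-\phi_t^n)\,d\mu\le nk(t)<\infty .
$$
So $h$ is admissible. By Lemma~\ref{l-four} and the inequality of the means,
$$
\Delta_uh\ge-\big(1-\phi_t(u)^n\big)h .
$$
This inequality is linear and translation invariant, so it also holds for $P_{t-r}h$. We use \eqref{duh} with $a\equiv1$. Since $0\le\kappa-1\le\Lambda-1$,
$$
\frac d{dr}\,\Ee P_{t-r}h(X_r)\ge-(\Lambda-1)\,nk(t)\,\Ee P_{t-r}h(X_r).
$$
By \eqref{k2} and \textbf{B2}, $tk(t)\le2\ln N$. Therefore $\Ee h(X_t)\ge N^{-2(\Lambda-1)n}P_th(x)$.

It remains to estimate $P_th$. By \eqref{sym} with $\nu(du)=\phi_t(u)^ndu$, and by Jensen's inequality,
$$
P_th(x)\ge\phi_t(x-y)\int\phi_t^n\,p_t\,du\ge\phi_t(x-y)\Big(\frac{p_{2t}(0)}{p_t(0)}\Big)^n\ge N^{-n}\phi_t(x-y).\qedhere
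$$
\end{proof}

We now prove the lower bound in three steps. Let $B_t:=\{z:\delta_t(z)^2\le3\gamma\}$.

\emph{Step 1: near the diagonal.} By \eqref{p0} and \eqref{up}, there is $t_1\in(0,t_0]$ such that
\begin{equation}\label{near}
\pp_t(z,y)\ge c\,p_t(z-y)-Ct^\eta p_t(0)\ge c'p_t(0),\quad z-y\in B_t,\quad t\le t_1 .
\end{equation}

\emph{Step 2: a global bound with a worse exponent.} Put $F=\delta_t(x,y)^2$. Since $\phi_t\le1$ everywhere and $\phi_t<e^{-3\gamma}$ outside $B_t$, estimate \eqref{barrier} gives
$$
\Pp(X_t-y\in B_t)\ge e^{-\gamma n-F}-e^{-3\gamma n},\quad n\ge1 .
$$
Take $n=\lfloor F/(2\gamma)\rfloor+2$. Then $2\gamma n\ge F+2\gamma$, so the second term is at most half of the first. Also $\gamma n\le F/2+2\gamma$. Hence the probability is at least $\frac12e^{-2\gamma}e^{-2F}$. Together with \eqref{near} this yields
\begin{equation}\label{rough}
(\pp_t\pp_t)(x,y):=\int\pp_t(x,z)\pp_t(z,y)\,dz\ge c\,p_t(0)\,\phi_t(x-y)^2
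\end{equation}
for all $x$, $y$ and $t\le t_1$.

\emph{Step 3: the correct exponent.} The right-hand side of \eqref{rough} is itself one of our barriers. By \eqref{barrier} with $n=2$,
$$
\int\pp_t(x,z)\,(\pp_t\pp_t)(z,y)\,dz\ge c\,p_t(0)\,\Ee\,\phi_t(X_t-y)^2\ge c\,e^{-2\gamma}p_t(x-y).
$$
The left-hand side is a version of the density of $X_{3t}$. This proves the lower bound in \eqref{two} for times up to $3t_1$. A bounded number of applications of the Chapman--Kolmogorov equation extends it to $(0,1]$. Finally, \eqref{two} and \eqref{aronson} are equivalent by \textbf{B2}. Theorem~\ref{t3} is proved. \qed

\section{Examples}\label{examples}

\begin{example}\label{ex-stable}
Let $q(\xi)=|\xi|^\alpha$, $0<\alpha<2$. Suppose first that $d=1$ and $\alpha>1$. If $\delta_1^2$ were negative definite, the law with density proportional to $e^{-|\xi|^\alpha}$ would be infinitely divisible. This is impossible, since a non-Gaussian infinitely divisible law cannot have tails lighter than $e^{-cr\ln r}$ for every $c$ \cite[Theorem 26.1]{Sa99}. Thus the metric of Theorem~\ref{t1} need not embed isometrically in a Hilbert space.

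In any dimension, \eqref{LY} and scaling give
$$
(-\Delta)^{\alpha/2}\ln v\le\frac{C_\alpha}t,\qquad C_\alpha=\int\delta_1^2\,d\mu .
$$
The constant is optimal, so the supremum in \cite{WZ23} is attained at the origin.

Let us check that $C_\alpha$ tends to the Li--Yau constant $d/2$ as $\alpha\to2$. By \eqref{k}, $\int(1-e^{-\delta_1^2})\,d\mu=d/\alpha$, and therefore
$$
0\le C_\alpha-d/\alpha\le\int(\delta_1^4\wedge\delta_1^2)\,d\mu .
$$
Uniformly in $\alpha\in[1,2)$ we have $\mu(du)\asymp(2-\alpha)|u|^{-d-\alpha}du$. By \eqref{pt} and the triangle inequality, $\delta_1(u)\le C|u|$. Separating one jump longer than $1$, we find $p_1(u)\ge c(2-\alpha)|u|^{-d-\alpha}$ for $|u|\ge C$. Hence the last integral is at most $C(2-\alpha)\ln\frac e{2-\alpha}$.
\end{example}

\begin{example}
Let $d=1$, and let $\mu$ and $\kappa=1+m$ satisfy conditions \textbf{A1} -- \textbf{A3} of \cite{KK15}. Put $q^U(\xi)=\int(1\wedge|\xi u|^2)\,\mu(du)$. Condition \textbf{A1} implies that, for large $|\xi|$ and some $\alpha>0$,
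$$
q(\xi)\asymp q^U(\xi),\qquad q^U(\lambda\xi)\ge\lambda^\alpha q^U(\xi),\quad\lambda\ge1 .
$$
Hence $p_t(0)\asymp(q^U)^{-1}(1/t)$ for small $t$, and \textbf{B1}, \textbf{B2} hold. Conditions \textbf{A2} and \textbf{A3} imply \textbf{B3}. So \eqref{two} holds in the whole setting of \cite{KK15}, including the discrete and the oscillating L\'evy measures considered there. It remains true for H\"older perturbations of the same order as $L(D)$.
\end{example}

\begin{example}
Let $q(\xi)=\sum_{i=1}^d|\xi_i|^{\alpha_i}$ with arbitrary $\alpha_i\in(0,2)$. Then $p_t(0)=c\,t^{-\sum1/\alpha_i}$, and for every $\kappa$ satisfying \textbf{B3}
$$
\pp_t(x,y)\asymp\prod_{i=1}^d\frac t{(t^{1/\alpha_i}+|x_i-y_i|)^{1+\alpha_i}},\quad t\in(0,1].
$$
For equal indices and diagonal systems of SDEs this is the estimate of \cite{KR18}. In the same way, Theorem~\ref{t3} applies to every non-degenerate symmetric $\alpha$-stable measure $\mu$, whatever its spectral measure, since then $p_t(0)=c\,t^{-d/\alpha}$.
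\end{example}

\section{Appendix}

The proof of the following lemma adapts Conway's climbing argument for binary quadratic forms \cite{Co97}. The statement may well be known in the theory of subquadratic functions.

\begin{lemma}\label{l-app}
Let $F:\rd\to[0,\infty)$ satisfy $F(x+y)+F(x-y)\le2F(x)+2F(y)$ for all $x,y$, and let $F$ be even. Then
$$
\sqrt{F(x+y)}\le\sqrt{F(x)}+\sqrt{F(y)}.
$$
\end{lemma}

\begin{proof}
Fix $x,y$ and put $b=F(x+y)-F(x)-F(y)$. For $(m,n)\in\mathbb Z^2$ define
$$
G(m,n):=F(mx-ny)-\big(m^2F(x)+n^2F(y)-mn\,b\big).
$$
A quadratic form satisfies the parallelogram law with equality. Hence
\begin{equation}\label{G}
G(v+w)+G(v-w)\le2G(v)+2G(w),\quad v,w\in\mathbb Z^2 .
\end{equation}
Moreover, $G(1,0)=G(0,1)=G(1,-1)=0$.

Call a pair $(v,w)$ \emph{good} if
$$
G(v)\le0,\qquad G(w)\le0,\qquad G(v+w)\le G(v)+G(w).
$$
By \eqref{G}, the pair $((1,0),(0,1))$ is good. If $(v,w)$ is good, then $G(v+w)\le0$. Applying \eqref{G} to $v+w$ and $v$, we also get
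\begin{align*}
G(2v+w)&\le G(v)+G(v+w)+\big[G(v+w)-G(w)+G(v)\big]\\
&\le G(v)+G(v+w)+2G(v)\le G(v)+G(v+w).
\end{align*}
Thus $(v,v+w)$ is good, and by symmetry so is $(v+w,w)$.

Every vector $(m,n)$ with coprime positive entries is the sum of a pair obtained from $((1,0),(0,1))$ by these two moves; this is the Stern--Brocot construction. Therefore $G(m,n)\le0$. Since $F\ge0$, it follows that
$$
b\le\frac mnF(x)+\frac nmF(y).
$$
Taking the infimum over all positive rationals $m/n$, we obtain $b\le2\sqrt{F(x)F(y)}$, which is the assertion.
\end{proof}

\end{document}
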